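\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{claim}[lemm]{Claim}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\title[Sharp thresholds for rich phase transitions]{Sharp thresholds for rich phase transitions\\ in step skew-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transitive partially hyperbolic skew-products for which D\'iaz, Gelfert, and Rams deduced a rich phase transition from a gap between the central Lyapunov exponents of a lateral horseshoe and all other exponents. We replace the gap by optimal conditions. Two ergodic equilibrium states of positive entropy coexist at a phase transition whenever the other exponents are uniformly smaller than the largest lateral one. The transition is of first order if, moreover, they do not exceed the midpoint of the lateral spectrum. Both thresholds are sharp in the original $C^1$ family. In particular, this family contains maps with a unique equilibrium state at every temperature.
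\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space and let $\varphi$ be a continuous function. By the variational principle~\cite{Wal}, the topological pressure of $t\varphi$ is
\[
P(t\varphi)=\sup_\mu\Big(h_\mu(f)+t\int\varphi\,d\mu\Big),
\]
where $\mu$ runs over the invariant probability measures. The maximizing measures are the \emph{equilibrium states}. For a basic set and a H\"older potential they are unique, and the pressure is real analytic in $t$. A parameter where analyticity is lost is a \emph{phase transition}, of \emph{first order} if differentiability is lost as well. We call a transition \emph{rich} if two ergodic equilibrium states of positive entropy coexist there.

If the potential may be chosen freely among continuous functions, transitions are easy to come by. This goes back to Hofbauer~\cite{Hof}, and far-reaching realization results are in~\cite{KQ,ABR}. The question is more rigid for a geometric potential, which is determined by the map. There, a transition in a transitive system is often caused by an exposed invariant set, which other orbits can approach only at a cost. The exceptional rational maps of Makarov and Smirnov~\cite{MS} are of this kind. So are the partially hyperbolic sets of Leplaideur, Oliveira, and Rios~\cite{LOR} and of D\'iaz and Gelfert~\cite{DG}. In these examples the exposed set is finite.

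D\'iaz, Gelfert, and Rams~\cite{DGR11} introduced a family of step skew-products over three symbols in which the exposed set is a ``lateral'' horseshoe. Its central exponents fill an interval $[\log\beta^-,\log\beta^+]$. Let $\widetilde\chi$ be the supremum of the central exponents of all other ergodic measures. Under a list of quantitative hypotheses, called (F012), they show that
\[
\widetilde\chi<\log\beta^-,
\]
and from this gap they obtain a rich first order transition~\cite[Theorem 1]{DGR11}. In~\cite{DGR14} they produce any finite number of rich transitions, again one for each gap. The transition of~\cite{DGR11} is recovered from its gap in~\cite{ABR}, and the relative position of exposed and non-exposed measures in related examples is described in~\cite{DGMR}. For circle fibers there is another mechanism, namely two measures of maximal entropy with exponents of opposite signs~\cite{DGR19}.

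In this paper we determine how far the bound on $\widetilde\chi$ can be relaxed in the family of~\cite{DGR11}. No gap is needed, and there are two different thresholds. Theorem~\ref{t.main} gives a rich transition if
\[
\widetilde\chi<\log\beta^+,
\]
and shows that it is of first order if in addition
\[
\widetilde\chi\le\tfrac12(\log\beta^-+\log\beta^+).
\]
The first inequality holds, for instance, for all concave fiber maps. Theorem~\ref{t.sharp} shows that neither threshold can be moved. There are maps with $\widetilde\chi$ arbitrarily little above the midpoint whose pressure is $C^1$ on the whole line. There are also maps with $\widetilde\chi=\log\beta^+$ that have exactly one equilibrium state for every $t$. So the theorem of~\cite{DGR11} does not extend to the entire family, even if the transition is allowed to occur anywhere and to involve any measures.

As in~\cite{DGR11}, the fiber maps are of class $C^1$, and Theorem~\ref{t.sharp} uses this freedom. We do not know whether it has a $C^{1+\alpha}$ version, or whether concavity alone forces a transition of first order.

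Theorem~\ref{t.sharp} takes most of the work, so let us describe the idea. The pressure has slopes of both signs. If it has no corner, the equilibrium states must pass continuously from contraction to expansion. We let this happen on a subshift of finite type which has entropy larger than $\log2$ and uses only finitely many points of the fiber. The derivatives at these points can be prescribed by perturbations with very small support. Infinitely many such perturbations decouple the subshift from its surroundings, much as the peak of a Hofbauer potential does. They are tilted so that the subshift takes over from the contracting phase without a jump.

Section~\ref{s.2} recalls the family. In Section~\ref{s.3} we separate the lateral measures from the others. Both theorems are stated in Section~\ref{s.4}, where the first one is proved. The subshift is analyzed in Section~\ref{s.5} and placed in the fibers in Section~\ref{s.6}. Section~\ref{s.7} completes the proof of Theorem~\ref{t.sharp}.

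\section{The family of skew-products}\label{s.2}

Let $\sigma$ be the shift on $\Sigma_3=\{0,1,2\}^\ZZ$, let $X=\Sigma_3\times[0,1]$, and let
\[
F\colon X\to X,\qquad F(\xi,x)=(\sigma\xi,f_{\xi_0}(x)).
\]
The maps $f_i\colon[0,1]\to[0,1]$ are $C^1$ with nonvanishing derivative. We always assume the following conditions of~\cite{DGR11}.
\begin{itemize}
\item[\textbf{(F0)}] $f_0$ is increasing and its only fixed points are $0$ and $1$. The numbers $\beta_0=f_0'(0)$ and $\lambda_0=f_0'(1)$ satisfy $\lambda_0<1<\beta_0$, and $f_0'\ge\lambda_0$.
\item[\textbf{(F1)}] $f_1(x)=\gamma(1-x)$ with $\lambda_0\le\gamma<1$. Its fixed point is $p_1$.
\item[\textbf{(F2)}] $f_2$ is increasing and its only fixed points are $0$ and $p_2\in(0,1)$. Moreover, $f_2'(p_2)<1<\beta_2=f_2'(0)$.
\end{itemize}
Put $\beta^-=\min\{\beta_0,\beta_2\}$ and $\beta^+=\max\{\beta_0,\beta_2\}$. All invariant measures live on $\Lambda=\bigcap_{n\ge0}F^n(X)$. If $\sigma$ is realized as a sufficiently strong affine horseshoe, $\Lambda$ becomes a partially hyperbolic set of a local diffeomorphism of $\RR^3$, with the fibers as central direction. By~\cite[Proposition 3.3]{DGR11}, it is a relative homoclinic class, hence transitive, under one more condition.
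\begin{itemize}
\item[\textbf{(F01)}] $f_0'$ is decreasing and $\gamma\lambda_0^3(1-\lambda_0)>1-\beta_0^{-1}$.
\end{itemize}

Let $\cN$ be the compact convex set of probability measures on $X$ whose projection to $\Sigma_3$ is $\sigma$-invariant. Let $h(\mu)$ be the entropy of this projection. The function $h$ is affine, upper semicontinuous, and at most $\log3$. On the set $\cM(F)\subset\cN$ of $F$-invariant measures it equals $h_\mu(F)$, because monotone fiber maps carry no entropy~\cite{LW}. Put
\[
\phi(\xi,x)=\log|f_{\xi_0}'(x)|,\quad
\chi(\mu)=\int\phi\,d\mu,\quad
P(t)=\max_{\mu\in\cM(F)}\big(h(\mu)-t\chi(\mu)\big).
\]
Thus $P(t)$ is the pressure of $\varphi_t=-t\phi=-t\log\|dF|_{E^c}\|$, and $P(0)=\log3$. In the proofs we use $q=-t$ and $\cP(q)=P(-q)$. We add a subscript when the map varies.

We use the following standard facts freely. Almost every ergodic component of an equilibrium state is an equilibrium state. The exponents of the equilibrium states at $q$ fill the interval $[D^-\cP(q),D^+\cP(q)]$.

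\section{Lyapunov exponents. Lateral and core measures}\label{s.3}

The \emph{lateral horseshoe} is $\Lambda_{02}=\{0,2\}^\ZZ\times\{0\}$. Among its invariant measures, the maximum of $h+q\chi$ is
\[
L(q)=\log(\beta_0^q+\beta_2^q).
\]
It is attained only by a Bernoulli measure $\nu_q$, with $h(\nu_q)>0$ and $\chi(\nu_q)=L'(q)$. Borrowing a word from~\cite{DGMR}, we call an ergodic measure not supported on $\Lambda_{02}$ a \emph{core measure}. Let
\[
\widetilde\chi=\sup\{\chi(\mu)\colon\mu\text{ is a core measure}\}.
\]
Each $f_i$ maps $(0,1)$ into itself, and $f_1(0),f_2(1)\in(0,1)$. So a core measure either is the Dirac measure at $P_0=(0^\ZZ,1)$ or satisfies $0<x<1$ almost everywhere.

An orbit can come close to $0$ only after being contracted near $1$. This is the source of the gaps in~\cite{DG,DGR11}. We express it through a singular change of metric, an idea used for exceptional rational maps in~\cite{MS}. A \emph{weight} is the product $\rho$ of $x(1-x)$ and a positive continuous function on $[0,1]$. The quotients $\rho/(\rho\circ f_i)$ extend continuously to $[0,1]$. Hence
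\[
\psi(\xi,x)=\log\frac{\rho(x)}{\rho(f_{\xi_0}(x))}
\]
defines a continuous function $X\to[-\infty,\infty)$.

\begin{lemm}\label{l.weight}
For every weight and every $\mu\in\cM(F)$,
\[
\int\psi\,d\mu=-\int_{\{x=0\}\cup\{x=1\}}\phi\,d\mu .
\]
\end{lemm}

\begin{proof}
Since $\psi$ is bounded above, we may assume that $\mu$ is ergodic. On $\Lambda_{02}$ and at $P_0$ we have $\psi=-\phi$. Otherwise $0<x<1$ almost everywhere. The Birkhoff sums of $\psi$ then telescope, and by recurrence they are bounded along a subsequence. So $\int\psi\,d\mu=0$ by the ergodic theorem.
\end{proof}

Let $\hM(F)$ be the convex set of those $\mu\in\cM(F)$ for which the two sides in Lemma~\ref{l.weight} are nonnegative. It contains every core measure and no measure supported on $\Lambda_{02}$. In particular,
\begin{equation}\label{e.max}
\cP=\max\{L,\hP\},\qquad\text{where}\quad
\hP(q)=\sup_{\mu\in\hM(F)}\big(h(\mu)+q\chi(\mu)\big).
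\end{equation}

\begin{lemm}\label{l.closed}
The set $\hM(F)$ is compact. More generally, let $F_k$ have fiber maps $f_{0,k},f_1,f_{2,k}$. Suppose that $f_{0,k}\to f_0$ in $C^1$, and that $f_{2,k}\to f_2$ uniformly and in $C^1$ on a neighborhood of $0$. Then every accumulation point of a sequence $\mu_k\in\hM(F_k)$ belongs to $\hM(F)$.
\end{lemm}

\begin{proof}
An accumulation point $\mu$ is $F$-invariant. For a fixed weight, $e^{\psi_k}\to e^\psi$ uniformly. Hence $\int\max\{\psi,-M\}\,d\mu\ge0$ for every $M$. Let $M\to\infty$.
\end{proof}

\begin{prop}\label{p.crit}
If $f_0',f_2'\le\beta^+$ on $[0,1]$ and $f_2'<\beta^+$ on $[p_2,1]$, then $\widetilde\chi<\log\beta^+$.
\end{prop}

\begin{proof}
We have $\phi\le\log\beta^+$. If $\widetilde\chi=\log\beta^+$, then by compactness some measure in $\hM(F)$ satisfies $\phi=\log\beta^+$ almost everywhere. Passing to an ergodic component gives a core measure with this property. It gives no mass to the symbol $1$. Both $f_0$ and $f_2$ move the points of $(0,p_2)$ strictly to the right and map $[p_2,1]$ into itself. By recurrence, $x\in[p_2,1]$ almost everywhere, so the symbol $2$ has no mass either. The measure therefore sits at $P_0$, where $\phi<0$. This is a contradiction.
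\end{proof}

\section{Thermodynamical formalism}\label{s.4}

\subsection{Coexistence without a spectral gap}

\begin{theo}[Rich phase transition]\label{t.main}
Assume \textup{(F0)}, \textup{(F1)}, \textup{(F2)}, and $\widetilde\chi<\log\beta^+$. Then there is $t_c<0$ with the following properties.
\begin{itemize}
\item[(a)] $P(t)=\log(\beta_0^{-t}+\beta_2^{-t})$ for $t\le t_c$, and $P$ is not real analytic at $t_c$. The potential $\varphi_{t_c}$ has two ergodic equilibrium states, a measure $\mu^-$ on $\Lambda_{02}$ and a core measure $\mu^+$, such that
\[
\chi(\mu^\pm)=-D^\pm P(t_c),\qquad 0<h(\mu^-)\le h(\mu^+).
\]
\item[(b)] If moreover $\widetilde\chi\le\log\sqrt{\beta_0\beta_2}$, then $D^-P(t_c)<D^+P(t_c)$ and $h(\mu^-)<h(\mu^+)$.
\end{itemize}
\end{theo}

Under (F012) one has $\widetilde\chi<\log\beta^-$ by~\cite[Proposition 4.2]{DGR11}, so both parts apply. As in~\cite{DGR11}, we compare $\cP$ with $L$. Lemma~\ref{l.closed} takes the place of the gap.

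\begin{proof}
For large $q$, every core measure satisfies
\[
h+q\chi\le\log3+q\widetilde\chi<q\log\beta^+<L(q).
\]
On the other hand, $\cP(0)=\log3>L(0)$. So there is a smallest $q_c$ such that $\cP=L$ on $[q_c,\infty)$, and $q_c>0$. There are $q_k\nearrow q_c$ with $\cP(q_k)>L(q_k)$. As $L$ is analytic, $\cP$ is not analytic at $q_c$. Put $t_c=-q_c$ and $\mu^-=\nu_{q_c}$.

Let $\mu_k$ be an ergodic equilibrium state at $q_k$. It is a core measure. An accumulation point $\mu$ of $(\mu_k)$ is an equilibrium state at $q_c$ with $\chi(\mu)=D^-\cP(q_c)$. This is the smallest possible exponent of an equilibrium state at $q_c$, so almost every ergodic component of $\mu$ has the same exponent. By Lemma~\ref{l.closed}, $\mu\in\hM(F)$. Hence we can choose a core measure $\mu^+$ among these components. Then
\[
h(\mu^+)-h(\mu^-)=q_c\big(D^+\cP(q_c)-D^-\cP(q_c)\big)\ge0,
\]
which proves (a).

For (b) it suffices to show that $\widetilde\chi<L'(q_c)$. If $\beta_0\ne\beta_2$, strict convexity gives $L'(q_c)>L'(0)=\log\sqrt{\beta_0\beta_2}\ge\widetilde\chi$. If $\beta_0=\beta_2$, then $L'(q_c)=\log\beta^+>\widetilde\chi$.
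\end{proof}

\begin{coro}\label{c.concave}
Under the hypotheses of Proposition~\ref{p.crit}, and in particular whenever $f_0$ and $f_2$ are concave, $P$ has a rich phase transition. It is of first order if $\beta_0=\beta_2$.
\end{coro}

\begin{rema}
Under (F01) there is a periodic orbit in the symbols $0,1$ outside $\Lambda_{02}$ with positive exponent~\cite[Step 7.3]{DGR11}. It does not depend on $f_2$. Thus $\widetilde\chi>\log\beta^-$ whenever $\beta_2$ is close to $1$. For such maps (F012) fails, but the corollary applies if $f_2$ is concave.
\end{rema}

\subsection{Optimality of the thresholds}

\begin{theo}[Sharpness]\label{t.sharp}
Among the maps satisfying \textup{(F0)}, \textup{(F1)}, \textup{(F2)}, \textup{(F01)}, and $\beta_0<\beta_2$, there are the following ones.
\begin{itemize}
\item[(a)] For every $\varepsilon>0$, a map with
\[
\widetilde\chi<\log\sqrt{\beta_0\beta_2}+\varepsilon\log(\beta_2/\beta_0)
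\]
whose pressure $P$ is continuously differentiable on $\RR$.
\item[(b)] A map with $\widetilde\chi=\log\beta^+$ such that $\varphi_t$ has exactly one equilibrium state for every $t\in\RR$.
\end{itemize}
\end{theo}

For $\varepsilon\le1/2$, Theorem~\ref{t.main}(a) applies to the maps in (a). They have a rich transition at which the two states $\mu^\pm$ have equal entropies and equal exponents.

\begin{rema}
Suppose that $\cP$ is differentiable. At its minimum there is an ergodic equilibrium state with exponent zero and entropy $\min\cP$. We have $\cP\ge L>\log2$ for $q>0$. For $q\le0$ we have $\cP\ge\log3$, since some measure of maximal entropy has nonpositive exponent~\cite[Section 5.2]{DGR11}. So any example for Theorem~\ref{t.sharp} must carry a nonhyperbolic ergodic measure of entropy larger than $\log2$. This explains the choice of the graph below.
\end{rema}

The rest of the paper proves Theorem~\ref{t.sharp}.

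\section{A finite model}\label{s.5}

For $n\ge1$, let $G$ be the labelled graph with vertices $x_{-n},\dots,x_n,y,z$ and edges
\[
x_i\xrightarrow{\,0\,}x_{i+1},\quad x_{i+1}\xrightarrow{\,2\,}x_i\quad(-n\le i<n),\qquad
x_0\xrightarrow{\,1\,}y\xrightarrow{\,2\,}z\xrightarrow{\,1\,}x_0 .
\]
In its adjacency matrix, replace the entry of $y\to z$ by $e^{-s}$. Let $\Psi(s)$ be the logarithm of the spectral radius. This is the pressure of $-s$ times the indicator of that edge on the irreducible subshift defined by $G$. It is analytic and convex, and $-1<\Psi'<0$. As $s\to\infty$ it decreases to
\[
h_n=\log\Big(2\cos\frac{\pi}{2n+2}\Big)\in(0,\log2).
\]
In particular, $\Psi$ is not affine, so it is strictly convex.

\begin{lemm}\label{l.model}
For every $\varepsilon\in(0,1)$ there are $n\ge1$ and positive numbers $a,c_0,s_c$ with $c_0<\varepsilon a$ such that:
\begin{itemize}
\item[(i)] $\log2<\Psi(0)<\log3$ and $\Psi'(0)<-3a$;
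\item[(ii)] the function $r(s)=\big(\log(2\cosh as)-\Psi(s)\big)/s$ is strictly increasing on $(0,\infty)$, tends to $a$ at infinity, and satisfies $r(s_c)=c_0$ and $r'(s_c)=0$;
\item[(iii)] $\inf_{s\ge0}(\Psi(s)+c_0s)>\log2$.
\end{itemize}
\end{lemm}

\begin{proof}
Counting first returns to $x_0$ shows that $\lambda=e^{\Psi(s)}$ solves
\[
2R_n(\lambda)+e^{-s}\lambda^{-3}=1.
\]
Here $R_n(\lambda)$ is the sum of $\lambda^{-\text{length}}$ over the excursions from $x_0$ into $\{x_1,\dots,x_n\}$. For $\lambda\ge2$ it increases with $n$ to the Catalan series $\frac12(1-\sqrt{1-4\lambda^{-2}})$. So $e^{\Psi(s)}$ converges, as $n\to\infty$, to the root $\lambda>2$ of $\lambda^2\sqrt{\lambda^2-4}=e^{-s}$. For large $n$ we therefore have $\log2<\Psi(1)<\Psi(0)<\log3$, and $-\Psi'(0)\ge\Psi(0)-\Psi(1)$ is bounded away from zero.

The function $\eta(u)=\log(2\cosh u)-u\tanh u$ decreases strictly from $\log2$ to $0$ on $[0,\infty)$. Put $u_n=\eta^{-1}(h_n)$, so that $u_n\to0$. The function $H(s)=\Psi(s)-s\Psi'(s)$ decreases strictly on $[0,\infty)$. Its limit is $h_n$, since $s|\Psi'(s)|\le2(\Psi(s/2)-\Psi(s))$. As $H(1)>\log2$, there is $s_0>1$ with $H(s_0)=\log2$. Define
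\[
a=\max_{s\ge s_0}\frac{\eta^{-1}(H(s))}{s}>0 .
\]
The quotient vanishes at $s_0$ and at infinity, so the maximum is attained at some $s_c>1$. We have $a<as_c<u_n$, which gives (i) for large $n$.

By the choice of $a$,
\[
s^2r'(s)=H(s)-\eta(as)\ge0\qquad(s>0),
\]
with equality at $s_c$. Since $r$ is analytic and nonconstant, (ii) holds with $c_0=r(s_c)$. From $\Psi>h_n=\eta(u_n)$ we get
\[
c_0\le r(u_n/a)\le a\tanh u_n<\varepsilon a
\]
for large $n$. The identity $r'(s_c)=0$ reads $\Psi'(s_c)+c_0=a\tanh(as_c)$. It shows that $c_0>0$ and that $\Psi(s)+c_0s$ increases for $s\ge s_c$. On $(0,s_c]$ this function is at least $\log(2\cosh as)>\log2$, and at $0$ it also exceeds $\log2$. This proves (iii).
\end{proof}

Fix these data and a transcendental number $\gamma\in(\frac12,1)$. Take $c=c_0$ for part (a) of Theorem~\ref{t.sharp}, and $c=a$ for part (b). For small $\theta>0$ put
\begin{equation}\label{e.param}
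\beta_0=e^{a\theta},\quad\beta_2=e^{3a\theta},\quad\kappa=(2a+c)\theta,\quad
\Pi(q)=\kappa q+\Psi(\theta q).
\end{equation}
As functions of $s=\theta q$, both $\Pi$ and $L$ are independent of $\theta$, and
\begin{equation}\label{e.diff}
\Pi(q)-L(q)=s\,(c-r(s))\qquad(s>0).
\end{equation}
By (i) we can fix $s_*\in(0,\log3-\Psi(0))$, independent of $\theta$, such that with $q_*=s_*/\theta$
\begin{equation}\label{e.left}
\Pi\text{ is strictly decreasing and larger than }L\text{ on }(-\infty,2q_*].
\end{equation}
By (iii), for all small $\theta$ we have
\begin{equation}\label{e.room}
2q\log\beta_0+\log(2+\gamma^q)<\Pi(q)\qquad\text{for all }q\ge q_* .
\end{equation}
Our aim is a map with $\hP=\Pi$ on $[q_*,\infty)$ for which the supremum defining $\hP(q)$ is attained by only one measure, for every $q\in\RR$.

\section{Realization in the fibers}\label{s.6}

\subsection{The initial map}

\begin{lemm}\label{l.initial}
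For small $\theta$ there are $C^2$ fiber maps with the above $\beta_0,\beta_2,\gamma$ and with $\lambda_0=\frac14$ such that:
\begin{itemize}
\item[(R1)] \textup{(F0)}, \textup{(F1)}, \textup{(F2)}, and \textup{(F01)} hold. Moreover, $f_0''<0$, $f_0'(\frac13)<1$, $f_0(\frac13)<\gamma$, and $p_2<\frac13$.
\item[(R2)] The vertices of $G$ can be identified with distinct points of $(\frac13,\frac12)$ so that $f_i(v)=v'$ for every edge $v\xrightarrow{\,i\,}v'$. The points $x_{-n},\dots,x_n$ and $p_1$ lie on pairwise different orbits of $f_1$.
\item[(R3)] For some weight, $\phi+\psi<\frac32\log\beta_0$ on $\{\xi_0\ne1\}$ and $\phi+\psi\le\log\gamma$ on $\{\xi_0=1\}$.
\end{itemize}
\end{lemm}

\begin{proof}
Take $f_0(x)=x+\ell(x)$, where $\ell''<0$, $\ell(0)=\ell(1)=0$, and
\[
\ell'(0)=\beta_0-1,\qquad\ell'(\tfrac14)=0,\qquad\ell'(1)=-\tfrac34 .
\]
For $\beta_0$ close to $1$, such a function exists and the conditions on $f_0$ in (R1) hold. By concavity, $\ell\le(\beta_0-1)/4$, and $|\ell'(x)|\le\ell(x)/(1-x)\le(\beta_0-1)/2$ on $[\frac14,\frac12]$. Hence $(f_0^{-1})'<\beta_0$ on $[\frac13,\frac12]$.

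Put $f_2=f_0^{-1}$ on $[\frac13,\frac12]$. Extend it provisionally to a $C^2$ map as in (F2), with $p_2<\frac13$, with $0<f_2'<\beta_0$, and with $f_2''<0$ near $0$. Choose $\delta\in(0,p_2)$ so small that $f_2''<0$ on $[0,\delta]$, that $f_1,f_2\le1-\delta/\gamma$, and that $f_0'(x)\le\beta_0\lambda_0$ whenever $f_0(x)\ge1-\delta/\gamma$. Now modify $f_2$ on $[0,f_2^{-1}(\delta)]$, keeping it $C^2$ and concave there, so that $f_2'(0)=\beta_2$.

We check (R3) for $\rho(x)=\min\{x,\delta,\gamma(1-x)\}$. For the symbol $1$ we have $\rho\circ f_1\ge\rho$. For the symbol $2$ and $f_2(x)\le\delta$, concavity gives $e^{\phi+\psi}=xf_2'(x)/f_2(x)\le1$. For the symbol $0$ and $f_0(x)\ge1-\delta/\gamma$, we have $e^\psi\le(1-x)/(1-f_0(x))\le1/\lambda_0$, so $e^{\phi+\psi}\le\beta_0$. In the remaining cases $\psi\le0$ and $\phi\le\log\beta_0$.

For (R2), use the coordinate $(x-p_1)/\ell(p_1)$ around $p_1\in(\frac13,\frac12)$. In it, $f_1$ is multiplication by $-\gamma$. As $\theta\to0$, the maps $f_0$ and $f_2$ converge in $C^1$ on compact sets to the translations by $1$ and $-1$. So $f_1\circ f_2\circ f_1$ has a fixed point $x_0$ whose coordinate tends to $\gamma/(1-\gamma^2)$. Put $x_i=f_0^i(x_0)$, $y=f_1(x_0)$, and $z=f_2(y)=f_1^{-1}(x_0)$. The coordinate of $x_i$ tends to $\gamma/(1-\gamma^2)+i\ne0$. A relation
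\[
(-\gamma)^m\big(\gamma+i(1-\gamma^2)\big)=\gamma+j(1-\gamma^2),\qquad m\ge1,
\]
would be a polynomial identity, because $\gamma$ is transcendental. The constant terms would force $j=0$, and then the degrees would differ. The integer powers of $-\gamma$ accumulate only at $0$ and $\infty$, so (R2) follows for small $\theta$.
\end{proof}

From now on $\theta$ is fixed, and so is the vertex set $O\subset(\frac13,\frac12)$. Let $\cF$ be the set of maps with $f_0\in C^2$, $f_2\in C^1$, and the given $\beta_0,\beta_2,\gamma,\lambda_0$, which satisfy (R1), and (R2) for these vertices. We use the distance
\[
d(F,\tilde F)=\|f_0-\tilde f_0\|_{C^2}+\|f_2-\tilde f_2\|_{C^0}+\|f_2-\tilde f_2\|_{C^1[0,1/3]} .
\]
Lemma~\ref{l.closed} applies to $d$-convergent sequences. Condition (R1) is $d$-open among the maps with $f_2'>0$ that have the prescribed values and derivatives at the fixed endpoints.

A \emph{return} is a finite orbit segment of the fiber maps that starts and ends in $O$. It is \emph{extra} if it is not a labelled path of $G$. We call $F\in\cF$ \emph{regular} if it is $C^2$ and has no extra returns.

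\begin{lemm}\label{l.generic}
Every $C^2$ map in $\cF$ is a $C^2$ limit of regular maps with the same derivatives along the edges of $G$.
\end{lemm}

\begin{proof}
The $C^2$ maps in $\cF$ with these derivatives form a Baire space. The set $U_N$ of those without extra returns of length at most $N$ is open, and $U_0$ is the whole space. It suffices to show that $U_N$ is dense in $U_{N-1}$.

Let $v_0,\dots,v_N$ be an extra return for a map in $U_{N-1}$. The points $v_1,\dots,v_{N-1}$ lie outside $O$ and are distinct, since otherwise there would be a shorter extra return. By (R2), the return uses a symbol $i\ne1$ at some point $v_m\in(0,1)$. No edge of $G$ with label $i$ starts at $v_m$. A small change of $f_i$ near $v_m$ therefore stays in our space and moves the endpoint off $O$. There are finitely many starting vertices and words of length $N$, and ending outside $O$ is an open condition. So these returns can be removed one after another.
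\end{proof}

Property (R3) survives these perturbations. We fix a regular map $F_0$ that satisfies it. For $\mu\in\hM(F_0)$ we have $\chi(\mu)\le\int(\phi+\psi)\,d\mu$. Bounding $h(\mu)$ by the entropy of the distribution of $\xi_0$, we obtain, for $q\ge0$,
\begin{equation}\label{e.base}
\chi(\mu)\le\tfrac32\log\beta_0,\qquad
h(\mu)+q\chi(\mu)\le\tfrac32q\log\beta_0+\log(2+\gamma^q).
\end{equation}

\subsection{The contracting phase}

The next proof follows the transfer operator method for systems that contract on average, which goes back to Le Page~\cite{LeP}.

\begin{lemm}\label{l.contr}
Let $F$ be regular, and suppose that $\cP(q')<\cP(q)$ for some $q'>q$. Then there is only one equilibrium state at $q$, and it is a core measure. Moreover, some continuous function $g>0$ satisfies
\[
\sum_i|f_i'|^q\,g\circ f_i=e^{\cP(q)}g .
\]
\end{lemm}

\begin{proof}
We first show that a nonempty closed set $A$ with $f_i(A)\subset A$ for all $i$ equals $[0,1]$. It contains $1$, $0$, and $\gamma$. Suppose that $J$ is a longest component of its complement. If $J\subset(\gamma,1)$, then $f_0^{-1}(J)$ is longer by (R1). If $J\subset(0,\gamma)$, then $f_1^{-1}(J)$ is longer. In either case the preimage misses $A$, a contradiction. We refer to this property as minimality.

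Every equilibrium state at $q$ has negative exponent, and so do almost all of its ergodic components. These components are therefore core measures.

For a continuous potential $u(\xi,x)=u_{\xi_0}(x)$, put $\cL_ug=\sum_ie^{u_i}g\circ f_i$ and $R(u)=\lim_m\frac1m\log\|\cL_u^m1\|_\infty$. Since $\cL_u^m1(x)$ is a sum over a separated set, $R(u)$ is at most the pressure of $u$. Conversely,
\begin{equation}\label{e.lower}
h(\mu)+\int u\,d\mu\le R(u)\qquad\text{if $\mu$ is ergodic and $\chi(\mu)<0$.}
\end{equation}
Indeed, by uniform continuity of $\phi$, for almost every $(\xi,x)$ the fiber maps along $\xi$ shrink a neighborhood of $x$ to a point. So for some rational $x^*$ the orbits of $(\xi,x)$ and $(\xi,x^*)$ are asymptotic for a set of $(\xi,x)$ of positive measure. The theorems of Birkhoff and Shannon--McMillan--Breiman then give
$\liminf_m\frac1m\log\cL_u^m1(x^*)\ge h(\mu)+\int u\,d\mu$.

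It follows that $R(q\phi)=\cP(q)>R((q+\alpha)\phi)$ for $\alpha=\min\{1,q'-q\}$. Write $\cL=\cL_{q\phi}$. If $f_w$ is a composition of $m$ fiber maps and $|x-x'|$ is small in terms of $m$, then $|f_w(x)-f_w(x')|\le2|f_w'(x)|\,|x-x'|$. As the maps are $C^2$, the H\"older norms satisfy
\[
\|\cL^mg\|_\alpha\le2\|\cL_{(q+\alpha)\phi}^m1\|_\infty\|g\|_\alpha+C_m\|g\|_\infty .
\]
By Hennion's theorem~\cite{Hen}, the essential spectral radius of $\cL$ on $C^\alpha$ is at most $e^{R((q+\alpha)\phi)}$. Its spectral radius is at least $e^{\cP(q)}$, which is larger. In this situation the Krein--Rutman theorem~\cite{Nus} provides an eigenfunction $g\ge0$ for the spectral radius. Its zero set is invariant under all $f_i$, so $g>0$ by minimality. Hence the eigenvalue is $e^{\cP(q)}$.

Consider the Markov operator $Mv=e^{-\cP(q)}\cL(gv)/g$. Let $Mv=\lambda v$ with $|\lambda|=1$ and $v\ne0$. On the set where $|v|$ is maximal we have $v\circ f_i=\lambda v$ for all $i$. This set is therefore invariant, and so equals $[0,1]$. Evaluating at the fixed point $0$ gives $\lambda=1$, and then minimality shows that $v$ is constant. There are no Jordan blocks, because $\|M^m\|_\infty=1$. Thus $e^{\cP(q)}$ is a simple dominant eigenvalue of $\cL$.

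Let $u$ depend only on $\xi_0,\dots,\xi_{N-1}$ and $x$, and be Lipschitz in $x$. Regard $F^N$ as a step skew-product over words of length $N$. The operator of the potential $q\sum_{m<N}\phi\circ F^m+\tau u$ is an analytic perturbation of $\cL^N$. For small real $\tau$ it has an eigenvalue $\lambda(\tau)$, analytic in $\tau$, with a positive eigenfunction. So $\lambda(\tau)$ is its growth rate in the supremum norm. Let $\mu$ be an equilibrium state at $q$. Applying~\eqref{e.lower} for $F^N$ to the $F^N$-ergodic components of $\mu$ gives
\[
N\cP(q)+\tau\int u\,d\mu\le\log\lambda(\tau),
\]
with equality at $\tau=0$. Hence $\int u\,d\mu=\lambda'(0)/\lambda(0)$. These integrals determine an invariant measure.
\end{proof}

\subsection{Prescribing the derivatives along the graph}

The two-sided paths of $G$ define a compact set $\Lambda_G\subset\Sigma_3\times O$. It is invariant under every $F\in\cF$, and its dynamics is the subshift of $G$. We say that $F$ has \emph{type} $(\kappa',\theta')$ if
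\[
f_0'(x_i)f_2'(x_{i+1})=e^{2\kappa'}\quad(-n\le i<n),\qquad
\gamma^2f_2'(y)=e^{3\kappa'-\theta'} .
\]
An invariant measure $\mu$ on $\Lambda_G$ gives equal mass to opposite edges, and also to the three edges of the triangle. For a map of this type, therefore, $\chi(\mu)=\kappa'-\theta'\mu(x=y)$.

We record a measure together with its exponent as a point of $\cN\times\RR$. Distances there are taken in a norm that induces the weak$^*$ topology on $\cN$. Put
\begin{align*}
E_q(\mu,\alpha)&=h(\mu)+q\alpha,\\
K(F)&=\{(\mu,\chi_F(\mu))\colon\mu\in\hM(F)\},\\
K_G(\kappa',\theta')&=\{(\mu,\kappa'-\theta'\mu(x=y))\colon\mu\text{ invariant on }\Lambda_G\}.
\end{align*}
Both sets are compact and convex. The maximum of $E_q$ on $K(F)$ is $\hP(q)$. Its maximum on $K_G(\kappa',\theta')$ is $\kappa'q+\Psi(\theta'q)$, and is attained at only one point.

The following proposition changes the type at will, while creating essentially no new pairs apart from those of the graph.

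\begin{prop}\label{p.local}
Let $F$ be regular and $(\kappa',\theta')\in\RR^2$. There are regular maps $F^{(k)}$ of type $(\kappa',\theta')$ with $d(F^{(k)},F)\to0$ such that:
\begin{itemize}
\item[(i)] The potentials $\phi_k$ of $F^{(k)}$ are uniformly bounded. If $F$ has type $(\kappa'',\theta'')$, then
$\limsup_k\|\phi_k-\phi\|_\infty\le3|\kappa'-\kappa''|+|\theta'-\theta''|$.
\item[(ii)] Every neighborhood of $\conv\big(K(F)\cup K_G(\kappa',\theta')\big)$ contains $K(F^{(k)})$ for all large $k$.
\item[(iii)] $\liminf_k\cP_{F^{(k)}}(q)\ge\cP_F(q)$ for every $q$ as in Lemma~\ref{l.contr}, uniformly on compact sets of such $q$.
\end{itemize}
\end{prop}

\begin{proof}
If an edge with label $2$ starts at $v\in O$, let $b_v$ be the change of $\log f_2'(v)$ needed to obtain the type $(\kappa',\theta')$. Otherwise let $b_v=0$. Choose a continuous function $b$ on $X$ that vanishes for $\xi_0\ne2$ and equals $b_v$ when $\xi_0=2$ and $x$ is near $v$.

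Let $\zeta\colon\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\zeta_k(x)=\zeta\Big(-\frac1k\log\dist(x,O)\Big),\qquad\zeta_k=1\text{ on }O.
\]
Let $T_k(x)=v+(x-v)e^{b_v\zeta_k(x)}$ if $|x-v|\le e^{-k}$ with $v\in O$, and $T_k(x)=x$ elsewhere. Near $v$ we have $T_k'=e^{b_v\zeta_k}(1+O(1/k))$, so $T_k$ is a smooth diffeomorphism for large $k$. Replace $f_2$ by $f_2\circ T_k$, and then apply Lemma~\ref{l.generic} with a perturbation of $C^2$ size at most $1/k$. This defines $F^{(k)}$. We have
\begin{equation}\label{e.phik}
\phi_k=\phi+b\,\zeta_k+o(1)\quad\text{uniformly},
\end{equation}
which gives (i).

\begin{claim}\label{c.limit}
Let $\mu_k\in\cM(F^{(k)})$, and suppose that $\mu_k\to\mu$ and $\zeta_k\mu_k\to\omega$ along a subsequence. Then $\mu$ and $\omega$ are $F$-invariant, $\omega\le\mu$, and $\omega$ is supported on $\Lambda_G$. Along this subsequence,
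\[
\int\phi_k\,d\mu_k\to\int\phi\,d(\mu-\omega)+\int(\phi+b)\,d\omega .
\]
\end{claim}

\begin{proof}
The invariance of $\mu$ and the inequality $\omega\le\mu$ are clear. The limit follows from~\eqref{e.phik}. By recurrence, $\mu$-almost every orbit that meets $\Sigma_3\times O$ does so infinitely often in both directions of time. As $F$ has no extra returns, such an orbit lies in $\Lambda_G$. Consequently $\omega$, which lives on $\Sigma_3\times O$, is supported on $\Lambda_G$. For the same reason, the closed set
\[
D=\{(\xi,x)\colon\text{exactly one of $x$ and $f_{\xi_0}(x)$ belongs to }O\}
\]
has $\mu(D)=0$.

Every $(\xi,x)\notin D$ has a neighborhood on which $\zeta_k\circ F^{(k)}-\zeta_k\to0$ uniformly. If neither $x$ nor $f_{\xi_0}(x)$ is in $O$, both terms eventually vanish there. If both are in $O$, the fiber map of $F^{(k)}$ changes the distance to $O$ by a factor bounded above and below independently of $k$. The difference is then $O(1/k)$. Hence $\int|\zeta_k\circ F^{(k)}-\zeta_k|\,d\mu_k\to0$. For continuous $u$ we obtain
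\[
\int u\circ F\,d\omega=\lim\int(u\zeta_k)\circ F^{(k)}\,d\mu_k=\lim\int u\zeta_k\,d\mu_k=\int u\,d\omega .\qedhere
\]
\end{proof}

To prove (ii), take $\mu_k\in\hM(F^{(k)})$ and pass to a subsequence as in the claim. By Lemma~\ref{l.closed}, $\mu\in\hM(F)$. The measures $\mu-\omega$ and $\mu$ agree on $\{x=0\}\cup\{x=1\}$. So $\mu-\omega$ is a nonnegative multiple of an element of $\hM(F)$. On $\Lambda_G$, the function $\phi+b$ is the potential of a map of type $(\kappa',\theta')$. The claim thus writes the limit of $(\mu_k,\int\phi_k\,d\mu_k)$ as a convex combination of a point of $K(F)$ and a point of $K_G(\kappa',\theta')$. Compactness gives (ii).

To prove (iii), take $g$ from Lemma~\ref{l.contr} and put
\[
\pi_i(x)=e^{-\cP_F(q)}|f_i'(x)|^q\,\frac{g(f_i(x))}{g(x)} .
\]
These functions are positive and continuous, with sum $1$. Consider the Markov chain that, at $x$, applies the $i$th fiber map of $F^{(k)}$ with probability $\pi_i(x)$. A stationary distribution of this chain defines a measure $\mu_k\in\cM(F^{(k)})$. Conditioning $\xi_0$ on $x$ as well as on the past symbols gives
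\[
h(\mu_k)\ge-\int\log\pi_{\xi_0}(x)\,d\mu_k .
\]
Along a subsequence as in the claim, the right side tends to $\cP_F(q)-q\chi_F(\mu)$.

Under the limit $\mu$, the conditional probability of $\xi_0=i$ given $x$ is still $\pi_i(x)>0$. At every vertex other than $x_0$, some label is missing among the outgoing edges. Since $\mu$-almost every point over $O$ lies in $\Lambda_G$, these vertices have measure zero. Then so does $x_0$, since it carries no loop. Thus $\omega=0$ and $\int\phi_k\,d\mu_k\to\chi_F(\mu)$. This proves the inequality in (iii). It is locally uniform because, by (i), the pressure functions have a common Lipschitz constant.
\end{proof}

\begin{rema}
Apply the proposition to $F_0$ and the type $(\frac32\log\beta_0,0)$. By~\eqref{e.base} and (ii), we obtain $C^2$ maps with $\log\beta^-<\widetilde\chi<\log\sqrt{\beta_0\beta_2}$. So Theorem~\ref{t.main}(b) also covers maps for which the gap inequality of~\cite{DGR11} fails.
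\end{rema}

\section{The limit map}\label{s.7}

We now prove Theorem~\ref{t.sharp}, approaching the type $(\kappa,\theta)$ of~\eqref{e.param} in infinitely many steps.

\subsection{The intermediate types}

Choose numbers $0<q_j<q_*$ with $q_j\to q_*$, and $0<\theta_j<\theta$ with $\sum_j(\theta-\theta_j)<\infty$. Put
\[
\kappa_j=\kappa+\int_{\theta_j}^\theta\Psi'(uq_j)\,du,\qquad
\Pi_j(q)=\kappa_jq+\Psi(\theta_jq).
\]
Then $0<\kappa-\kappa_j<\theta-\theta_j$ and
\[
\Pi_j(q)-\Pi(q)=q\int_{\theta_j}^\theta\big(\Psi'(uq_j)-\Psi'(uq)\big)\,du .
\]
By strict convexity,
\begin{equation}\label{e.tilt}
\Pi_j>\Pi\ \text{ on }(0,q_j),\qquad\Pi_j<\Pi\ \text{ on }(q_j,\infty).
\end{equation}
By~\eqref{e.left}, we may take all $\theta_j$ so close to $\theta$ that $\Pi_j(q_*)>\Pi(2q_*)$. Write $K_j=K_G(\kappa_j,\theta_j)$ and $K_\infty=K_G(\kappa,\theta)$. Consider the convex set
\[
\Omega=\{(\mu,\alpha)\in\cN\times\RR\colon\alpha<\kappa\text{ and }E_q(\mu,\alpha)<\Pi(q)\text{ for all }q\ge q_*\}.
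\]
It is open. Indeed, $\Pi(q)\ge\kappa q$, so near a given point only a compact range of $q$ matters, and $h$ is upper semicontinuous. By~\eqref{e.tilt}, $K_j\subset\Omega$ for every finite $j$. By~\eqref{e.room} and~\eqref{e.base}, $K(F_0)\subset\Omega$.

\subsection{The induction}

We construct regular maps $F_j$, $j\ge1$, of type $(\kappa_j,\theta_j)$ with $K(F_j)\subset\Omega$. Proposition~\ref{p.local}(ii), applied to $F_0$, provides $F_1$. Suppose that $F_j$ is given, and write $\cP_j=\cP_{F_j}$. By~\eqref{e.max} and~\eqref{e.left},
\begin{equation}\label{e.chain}
\cP_j(2q_*)\le\Pi(2q_*)<\Pi_j(q_*)\le\cP_j(q_*)\le\Pi(q_*).
\end{equation}
By convexity, Lemma~\ref{l.contr} applies to every $q\le q_*$. For these $q$, the maximum of $E_q$ on $K(F_j)$ equals $\cP_j(q)$ and is attained at only one point.

Let $C_j$ be the closed convex hull of the compact set
\[
S_j=K(F_j)\cup K_\infty\cup\bigcup_{i>j}K_i .
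\]
Consider the compact set of parameters
\[
I_j=[q_*,q_*+j]\cup\big\{q\in[-j,q_*]\colon\cP_j(q)\ge\Pi_i(q)+1/j\text{ for all }i>j\big\}.
\]
For $q\in I_j$, the function $E_q$ has a unique maximum point $Y_j(q)$ on $S_j$. For $q\ge q_*$ it is the maximum point on $K_\infty$, since the rest of $S_j$ lies in $\Omega$. For $q<q_*$ it is the maximum point on $K(F_j)$.

The point $Y_j(q)$ is also the only maximum point on $C_j$. Indeed, the maximum points on $C_j$ form a compact face. Its extreme points are extreme in $C_j$, so they lie in $S_j$ by Milman's theorem~\cite{Phe}.

Choose $\tau_j\in(0,2^{-j})$, with $\tau_j\le\tau_{j-1}/2$ if $j>1$, so small that the following hold.
\begin{itemize}
\item[(T1)] If $q\in I_j$, $\dist(Y,C_j)\le\tau_j$, and $E_q(Y)\ge E_q(Y_j(q))-\tau_j$, then $Y$ is within $1/j$ of $Y_j(q)$.
\item[(T2)] $\Pi_j-\Pi\ge2\tau_j$ on the possibly empty interval $[1/j,q_j-1/j]$.
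\item[(T3)] Condition (R1) persists up to $d$-distance $\tau_j$ from $F_j$. For $\tilde F\in\cF$ within this distance, $\hM(\tilde F)$ lies within $1/j$ of $\hM(F_j)$.
\end{itemize}
Here (T2) is possible by~\eqref{e.tilt}, and (T3) by Lemma~\ref{l.closed}. If (T1) failed for arbitrarily small $\tau_j$, we could take counterexamples $(q^m,Y^m)$ with $q^m\to q\in I_j$. By upper semicontinuity of $h$ and uniqueness of the maximum point, both $Y^m$ and $Y_j(q^m)$ would tend to $Y_j(q)$, a contradiction.

The set $\conv(K(F_j)\cup K_{j+1})$ is a compact subset of $\Omega$. Proposition~\ref{p.local} gives a regular map $F_{j+1}$ of type $(\kappa_{j+1},\theta_{j+1})$ such that $K(F_{j+1})$ lies in $\Omega$ and within $\tau_j/2$ of that set, and such that
\begin{gather*}
d(F_{j+1},F_j)\le\tau_j/2,\qquad\cP_{j+1}\ge\cP_j-\tau_j/2\ \text{ on }[-j,q_*],\\
\|\phi_{F_{j+1}}-\phi_{F_j}\|_\infty\le3|\kappa_{j+1}-\kappa_j|+|\theta_{j+1}-\theta_j|+\tau_j .
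\end{gather*}
This completes the induction.

\subsection{Equilibrium states of the limit}

The above errors are summable. So the fiber maps converge in $C^1$ to those of a map $F$ with $f_2'>0$ and $d(F,F_j)\le\tau_j$. By (T3), $F\in\cF$. Its type is $(\kappa,\theta)$, so $K_\infty\subset K(F)$. From now on $\cP$ and $\hP$ refer to $F$.

Neighborhoods of convex sets in a norm are convex. Adding the errors therefore shows, for $l>j$, that $K(F_l)$ lies within $\tau_j$ of $C_j$ and that
\begin{equation}\label{e.mono}
\cP_l\ge\cP_j-\tau_j\quad\text{on }[-j,q_*].
\end{equation}
By (T3) and $C^1$ convergence, every point of $K(F)$ is a limit of points of $K(F_l)$. Accumulation points of equilibrium states of $F_l$ are $F$-invariant, so upper semicontinuity of $h$ gives $\cP\ge\limsup_l\cP_l$. For $q\le q_*$ we have $\hP\ge\Pi>L$, and hence $\hP=\cP$. We conclude that
\begin{equation}\label{e.final}
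K(F)\text{ lies within $\tau_j$ of }C_j,\qquad
\hP(q)\ge E_q(Y_j(q))-\tau_j\ \text{ for }q\in I_j .
\end{equation}

\begin{claim}
Every $q\in\RR$ belongs to $I_j$ for all large $j$.
\end{claim}

\begin{proof}
This is clear for $q\ge q_*$. Since $\Pi_i\to\Pi$, for $q<q_*$ it suffices to show that $\liminf_l\cP_l(q)>\Pi(q)$.

If $0<q<q_*$, choose $j$ with $q\in[1/j,q_j-1/j]$. By~\eqref{e.mono} and (T2), for all $l>j$,
\[
\cP_l(q)\ge\Pi_j(q)-\tau_j\ge\Pi(q)+\tau_j .
\]

Now let $q\le0$. We have $\cP_l(0)=\log3$, and $\cP_l(q_*)\le\Pi(0)=\Psi(0)$ by~\eqref{e.chain}. Convexity and the choice of $s_*$ give
\[
\cP_l(q)\ge\log3+|q|\,\frac{\log3-\Psi(0)}{q_*}\ge\log3+\theta|q| .
\]
On the other hand, $\Pi(q)\le\Psi(0)+\theta|q|$ and $\Psi(0)<\log3$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.sharp}]
Fix $q\in\RR$. By the claim,~\eqref{e.final}, and (T1), every maximum point of $E_q$ on $K(F)$ is within $1/j$ of $Y_j(q)$ for all large $j$. So there is only one such point. For $q\ge q_*$ it is the maximum point on $K_\infty$, and therefore
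\[
\hP=\Pi\quad\text{on }[q_*,\infty).
\]
This gives $\widetilde\chi\le\lim_{q\to\infty}\Pi(q)/q=\kappa$. The cycles of length two in $G$ show that $\widetilde\chi=\kappa$.

Whenever $\hP(q)>L(q)$, all ergodic equilibrium states at $q$ are core measures. In that case the equilibrium state is unique.

Suppose that $c=a$. Then $\widetilde\chi=3a\theta=\log\beta^+$. Since $r<a$, formulas~\eqref{e.diff} and~\eqref{e.left} give $\hP\ge\Pi>L$ on $\RR$. This proves (b).

Suppose that $c=c_0$. Then
\[
\widetilde\chi-\log\sqrt{\beta_0\beta_2}=c_0\theta<\varepsilon\log(\beta_2/\beta_0).
\]
Put $q_c=s_c/\theta$. By~\eqref{e.diff},~\eqref{e.left}, and Lemma~\ref{l.model}(ii), we have $q_c>2q_*$, with $\Pi>L$ to the left of $q_c$ and $\Pi<L$ to its right. Moreover, $\Pi'(q_c)=L'(q_c)$. For $q<q_c$ the equilibrium state is unique, so $\cP$ is differentiable there. Finally, $\cP=\Pi$ on $[q_*,q_c]$ and $\cP=L$ on $[q_c,\infty)$. Thus the convex function $\cP$ is differentiable everywhere, and hence $C^1$. This proves (a).
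\end{proof}

\end{document}
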